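\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Distortion up to the boundary:\\ on smooth diffeomorphisms of the closed interval and their germs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We prove that a smooth diffeomorphism of the closed interval that is infinitely tangent to the identity at the endpoints is a distortion element if and only if its asymptotic variation vanishes. The same holds if one also allows parabolic endpoints of finite order with zero residue. This answers the $C^\infty$ case of a question of Eynard-Bontemps and Navas, apart from an explicit family of models with nonzero residue. The main step shows that every germ infinitely tangent to the identity is distorted. With no assumption at the endpoints, a smooth diffeomorphism with vanishing asymptotic variation is distorted in class $C^{1+bv}$. We also give a smooth diffeomorphism that is conjugate to its square but not to its cube.

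\vspace{0.2cm}

\noindent{\bf Keywords:} Distortion element, germ of diffeomorphism, asymptotic variation, Heisenberg group, residue.

\vspace{0.2cm}

\noindent{\bf MSC 2020:} 37C15, 37C85, 37E05, 57S05.

\section{Introduction}

The subject of this article is the smooth case of \cite[Question 2]{EN24}:

\vspace{0.3cm}

\noindent{\bf Question.} Is every smooth diffeomorphism of $[0,1]$ with vanishing asymptotic variation a distortion element of $\Diff^\infty_+([0,1])$?

\vspace{0.3cm}

An element $f$ of a group is {\em distorted} if it lies in a finitely generated subgroup in which the word-length of $f^n$ is $o(n)$. The {\em asymptotic variation}, introduced by Navas \cite{Na23}, is
$$V_\infty(f):=\lim_{n\to\infty}\frac{\mathrm{var}(\log Df^n)}{n}.$$
By subadditivity, it vanishes whenever $f$ is distorted among $C^{1+bv}$ diffeomorphisms (those whose derivative is continuous and has bounded variation). The question is whether there is any other obstruction.

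Without boundary, much is known. Following work of Calegari and Freedman \cite{CF06}, Avila \cite{Av08} and Militon \cite{Mi13}, Eynard-Bontemps and Militon \cite{EM25} proved that there is no other obstruction for smooth compactly supported diffeomorphisms of the line, nor for smooth circle diffeomorphisms with a periodic orbit. A version for the line in finite regularity, with a loss of derivatives, appears in \cite{EN26}. Both articles leave the closed interval open and identify the missing ingredient: an understanding of distortion for {\em germs} at an endpoint. This is the first of the questions listed in \cite{EM25}. On the closed interval, the positive results of \cite{EN24} are density statements, obtained from diffeomorphisms that are conjugate to their powers.

Smooth parabolic germs are of two kinds. A germ is {\em flat} if it is infinitely tangent to the identity. Otherwise, by Takens \cite{Ta73}, it is smoothly conjugate to the time-1 map of
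\begin{equation}\label{e:takens}
\pm\frac{x^{p+1}}{1+\gamma x^p}\,\frac{\partial}{\partial x}
\end{equation}
for a unique integer $p\geq 1$ and a unique $\gamma\in\R$, which we call its {\em order} and its {\em residue}. For example, $x+ax^2+bx^3+\dots$ with $a\neq0$ has zero residue exactly when $b=a^2$. Our main result is the following.

\begin{thmintro}\label{t:main}
Let $f\in\Diff^\infty_+([0,1])$. Assume that, at each endpoint, $f$ is either flat or parabolic with zero residue. Then $f$ is distorted in $\Diff^\infty_+([0,1])$ if and only if $V_\infty(f)=0$. If $f$ is flat at both endpoints, these conditions are also equivalent to $f$ being distorted in the group of diffeomorphisms that are flat at both endpoints.
\end{thmintro}

Nothing is assumed about the interior fixed points. The last sentence gives a complete description of the distortion elements of the group of diffeomorphisms that are flat at the boundary. The local result behind it needs no hypothesis on $V_\infty$.

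\begin{thmintro}\label{t:germs}
Every flat germ of smooth diffeomorphism of $[0,1)$ at the origin is distorted in the group of flat germs.
\end{thmintro}

This cannot be explained by conjugacy to a power. For instance, Sergeraert's flat germ has no $C^2$ root \cite{Se77,Ey11}, so it is not smoothly conjugate to any of its nontrivial powers.

We do not settle the Question when an endpoint has nonzero residue. We reduce that case to explicit models (see \S\ref{s:final}), and we show that the residue plays no role in the regularity to which $V_\infty$ naturally belongs.

\begin{thmintro}\label{t:bv}
A diffeomorphism $f\in\Diff^\infty_+([0,1])$ is distorted in $\Diff^{1+bv}_+([0,1])$ if and only if $V_\infty(f)=0$. In this case it is also distorted in $\Diff^r_+([0,1])$, provided the integer $r\geq1$ is at most the order of $f$ at each endpoint with nonzero residue.
\end{thmintro}

Finally, one of the vector fields used along the way leads to an answer to \cite[Question 3]{EN24}, in all regularities at once.

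\begin{thmintro}\label{t:cube}
There exists $f\in\Diff^\infty_+([0,1])$, flat at both endpoints, that is $C^\infty$-conjugate to $f^k$ if $k$ is a power of $2$, and is not $C^1$-conjugate to $f^k$ for any other positive integer $k$.
\end{thmintro}

Let us explain why the boundary matters. The method of \cite{CF06,Av08,Mi13,EM25} encodes infinitely many diffeomorphisms in a single generator, by contracting their supports and placing them side by side. Near a fixed endpoint every generator is almost linear, so no such contraction is available. We replace it by two arguments. The first one recovers prescribed pieces of an infinite product by words of controlled length, using only very small translations. It allows us to encode infinitely many maps as long as their supports are very thin. The second one shows that a flat diffeomorphism $f$ satisfies the Heisenberg relations $f^{n^2}=[b^n,a^n]$ outside a very thin set, for suitable smooth $a$ and $b$. The failure of these relations is then corrected by the first argument.

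The known results we use are collected in \S\ref{s:back}. In \S\ref{s:proofs} we deduce Theorems \ref{t:main}, \ref{t:germs} and \ref{t:bv} from three statements and prove the first of them. The two arguments just described occupy \S\ref{s:select} and \S\ref{s:heis}, and they are combined in \S\ref{s:powers}. Theorem \ref{t:cube} is proved in \S\ref{s:cube}.

\vspace{0.4cm}

\noindent{\bf Some notation.} All maps preserve orientation. We write $G:=\Diff^\infty_+([0,1])$. We let $G_\flat$ be the subgroup of elements that are flat at both endpoints, and $G_c$ the subgroup of those that are trivial near both endpoints. Elements of $G_\flat$ are extended to $\R$ by the identity. We set
$$\|u\|_r:=\max_{i\leq r}\sup|D^iu|,\qquad d_r(g):=\|g-\id\|_r,\qquad [g,h]:=ghg^{-1}h^{-1}.$$
Convergence refers to the $C^\infty$ topology. The word-length with respect to a finite set $S$ is $|g|_S$, and writing it includes the assertion that $g\in\langle S\rangle$. Translations of $\R$ are denoted $T_s$, and rotations of $\R/\Z$ are denoted $R_s$. Finally, $\Delta(x):=\min\{x,1-x\}$.

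\section{Background: some known results and elementary estimates}
\label{s:back}

A {\em component} of $f\in G$ is the closure of a maximal interval without fixed points. Let $[y,z]$ be a component. By Szekeres and Kopell \cite{Sz58,Ko70}, $f$ is the time-1 map of a unique $C^1$ vector field on $[y,z)$. This {\em generating vector field} is smooth on $(y,z)$, and its flow is the centralizer of $f$ in $\Diff^1_+([y,z))$.

By \cite[Theorem A and Lemma 1.1]{EN21}, $V_\infty(f)$ is the sum of the asymptotic variations of the restrictions of $f$ to its components. The term given by $[y,z]$ vanishes if and only if $y$ and $z$ are parabolic and $f$ is the time-1 map of a $C^1$ vector field on $[y,z]$.

We also use that $G_c$ is simple \cite{Th74,Ep84}, and the next two theorems.

\begin{thm}[Eynard-Bontemps and Militon {\cite[Theorem C]{EM25}}]\label{t:EM}
If $f\in G_\flat$ and $V_\infty(f)=0$, then there are $h_j\in G_\flat$ such that $h_jfh_j^{-1}\to\id$.
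\end{thm}

\begin{thm}[Herman \cite{He73}; see {\cite[\S2]{HRT13}}]\label{t:herman}
There exist $\alpha\in\R$ and a smooth map $\psi\mapsto(\omega,h)\in\R\times\Diff^\infty_+(\R/\Z)$, defined near the identity of $\Diff^\infty_+(\R/\Z)$ and sending it to $(0,\id)$, such that $\psi=R_\omega[h,R_\alpha]$.
\end{thm}

The derivative of a smooth map between Fr\'echet spaces is jointly continuous. Integrating it along segments, we get for each $r$ two constants $r'$ and $C$ such that
\begin{equation}\label{e:lip}
|\omega|+d_r(h)\leq C\,d_{r'}(\psi)\quad\text{whenever $d_{r'}(\psi)$ is small enough.}
\end{equation}

We turn to elementary facts about diffeomorphisms of the line. For $r\geq1$ and $d_r(h)\leq1$, the chain rule gives $d_r(gh)\leq d_r(h)+d_r(g)(1+C_rd_r(h))$. There is a similar bound for inverses. Hence there is $\eps_r>0$ such that
\begin{equation}\label{e:prod}
\sum_i d_r(g_i)\leq\eps_r\quad\Longrightarrow\quad d_r(g_1^{\pm1}\cdots g_M^{\pm1})\leq2\sum_i d_r(g_i).
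\end{equation}
If $g$ is supported in an interval of length $\ell\leq1$, then Taylor's formula gives
\begin{equation}\label{e:short}
d_r(g)\leq\ell^N d_{r+N}(g)\quad\text{for all }r,N.
\end{equation}
If $g_j\to\id$ and the $g_j$ are trivial outside pairwise disjoint open subintervals of $(0,1)$, then $\prod_j g_j$ belongs to $G_\flat$, because $\sum_j(g_j-\id)$ converges in every $C^r$ norm.

Given a smooth function $\chi$ with values in $[0,1]$, we set $g^\chi:=\id+\chi\cdot(g-\id)$. This is a diffeomorphism as soon as $d_1(g^\chi)<1$. The map $(g^{\chi})^{-1}g^{\chi'}$ fixes the fixed points of $g$ and the points where $\chi=\chi'$. We say that $\chi$ is a {\em cutoff at scale $\mu$} if $|D^i\chi|\leq C_i\mu^{-i}$ for all $i$, with universal constants $C_i$. Cutting off near the endpoints shows that $G_c$ is dense in $G_\flat$. In particular, one can take $h_j\in G_c$ in Theorem \ref{t:EM}.

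\begin{defn}
Let $\mu=(\mu_j)$ be a sequence of positive numbers tending to $0$. A sequence of numbers is {\em $\mu$-negligible} if it is $O(\mu_j^N)$ for every $N$. A sequence of diffeomorphisms $(g_j)$ is {\em $\mu$-negligible} if $(d_r(g_j))_j$ is so for every $r$.
\end{defn}

This property is preserved by products, inverses, cutoffs at scale $\mu_j$, and affine changes of coordinates with ratio comparable to $\mu_j^{\pm1}$. One can always insert an intermediate scale:

\begin{lem}\label{l:scale}
If $(g_j)$ is $\mu$-negligible, then it is $\lambda$-negligible for some $\mu$-negligible sequence $\lambda$ of positive numbers.
\end{lem}

\begin{proof}
For large $j$, let $L_j$ be the largest integer $L\leq j$ such that $d_L(g_j)\leq\mu_j^{L^2}$. Then $L_j\to\infty$, and $\lambda_j:=\mu_j^{L_j}$ works.
\end{proof}

\section{A proof of Theorems \ref{t:main}, \ref{t:germs} and \ref{t:bv}}
\label{s:proofs}

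Given $f\in G$, let $H_f$ be the group of elements of $G$ that coincide with a power of $f$ near $0$, and with a possibly different power of $f$ near $1$. The conjugates of $f$ by $H_f$ coincide with $f$ near both endpoints. The first statement says that these conjugates accumulate on a simple model.

\begin{prop}\label{p:model}
Let $f\in G$ satisfy $V_\infty(f)=0$, and assume that it is in the normal form \eqref{e:takens} near each endpoint where it is not flat. Then there is $F\in G$ such that:
\begin{enumerate}
\item $F=f$ near each endpoint where $f$ is not flat, and $F=\id$ near each endpoint where $f$ is flat; if $f\in G_\flat$, then $F=\id$;
\item $F$ is a limit of conjugates $hfh^{-1}$ with $h\in H_f$;
\item $BFB^{-1}=F^2$ for a $C^{1+bv}$ diffeomorphism $B$ of $[0,1]$. It is smooth except possibly at the endpoints with nonzero residue, where it is of class $C^p$, with $p$ the order.
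\end{enumerate}
\end{prop}

The second statement is the core of the article.

\begin{prop}\label{p:powers}
Let $f\in G_\flat$. For each $m\geq1$, let $\cA_m\subset G_\flat$ be a set whose closure contains the identity and whose elements coincide with $f^m$ near both endpoints. Then there exist a finite set $S\subset G_\flat$, powers of two $m_k\to\infty$, and elements $g_k\in\cA_{m_k}$ such that $|g_k|_S=o(m_k)$.
\end{prop}

\begin{lem}\label{l:countable}
Every countable subset of $G_c$ lies in a finitely generated subgroup of $G_\flat$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t:germs}]
Represent the germ by some $f\in G_\flat$. Let $\cA_m$ consist of all the elements that coincide with $f^m$ near the endpoints. Its closure contains the identity, as one sees by cutting off $f^m$. Apply Proposition \ref{p:powers} and pass to germs at $0$. The germ of $f^{m_k}$ has length $o(m_k)$, and this suffices by subadditivity.
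\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:bv}]
Only the sufficiency of $V_\infty(f)=0$ needs a proof. Under this hypothesis the endpoints are parabolic, so after a smooth conjugacy we may apply Proposition \ref{p:model}. The map $f_0:=F^{-1}f$ lies in $G_\flat$. The elements of
$$\cA_m:=\{F^{-m}hf^mh^{-1}:h\in H_f\}$$
coincide with $f_0^m$ near the endpoints, and the identity lies in the closure of $\cA_m$. Proposition \ref{p:powers}, applied to $f_0$, gives $S$, $m_k$ and $h_k\in H_f$ with
$$h_kf^{m_k}h_k^{-1}=F^{m_k}g_k,\qquad |g_k|_S=o(m_k).$$
The group $H_f$ is generated by $G_c$ and two more elements. By Lemma \ref{l:countable}, we can therefore enlarge $S$ to a finite set $S'$ that contains $f,F,B$ and generates a group containing all the $h_k$. Since $m_k$ is a power of $2$, we have $|F^{m_k}|_{S'}\leq2\log_2m_k+1$.

The stable length $\mathrm{st}(g):=\lim|g^n|_{S'}/n$ is homogeneous, invariant under conjugacy in $\langle S'\rangle$, and at most $|g|_{S'}$. Thus
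$$m_k\,\mathrm{st}(f)\leq|F^{m_k}|_{S'}+|g_k|_{S'}=o(m_k),$$
and $\mathrm{st}(f)=0$. All the generators other than $B$ are smooth, and $B$ has the regularity required in each of the two theorems. If $f\in G_\flat$, then $F$ and $B$ are not needed and $H_f\subset G_\flat$, so we may take $S'\subset G_\flat$.
\end{proof}

\subsection{Approaching the model: a proof of Proposition \ref{p:model}}

Suppose first that $f$ is not flat at $0$. We split off a neighborhood of $0$ by slowing down the flow. The use of an integer time shift to keep the conjugacy smooth comes from \cite{EM25}.

Let $[0,z]$ be the first component of $f$, and let $X$ be its generating vector field, with sign $\epsilon$ on $(0,z)$. It is given by \eqref{e:takens} near $0$, and it is $C^1$ on $[0,z]$. Fix $c<z/4$ and choose:
\begin{itemize}
\item a smooth vector field $X_1$ that has sign $\epsilon$ on $(0,c)$, vanishes on $[c,1]$, equals $X$ near $0$, and equals $\epsilon(c-x)^2e^{-1/(c-x)}$ just to the left of $c$;
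\item a vector field $X_2$, smooth on $[0,z)$, that vanishes on $[0,2c]$, has sign $\epsilon$ on $(2c,z)$, and equals $X$ on $[3c,z]$;
\item a smooth function $\kappa\geq0$ that is supported in $[c/2,3c]$ and positive on $[c,2c]$.
\end{itemize}
Let $F_1$ be the time-1 map of $X_1$. Let $f'$ be the time-1 map of $X_2$ on $[0,z]$, extended by $f$ on $[z,1]$. It equals $f$ near $z$, so it is smooth. The criterion recalled in \S\ref{s:back} gives $V_\infty(f')=0$.

For $\theta>0$, define $f_\theta$ in the same way from $X^\theta:=X_1+X_2+\theta\epsilon\kappa$. Then $f_\theta\to F_1f'$ as $\theta\to0$. The field $X^\theta$ does not vanish on $(0,z)$ and equals $X$ near both ends. So there is a diffeomorphism $h_\theta$ of $(0,z)$, trivial near $0$, that sends $X$ to $X^\theta$. Near $z$ it is the flow of $X$ at time $-t(\theta)$, where
$$t(\theta):=\int_0^z\Big(\frac1{X^\theta}-\frac1X\Big).$$
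This is continuous in $\theta$ and unbounded as $\theta\to0$, so it is an integer for arbitrarily small $\theta$. For these values we extend $h_\theta$ by $f^{-t(\theta)}$ on $[z,1]$. We get $h_\theta\in H_f$ with $h_\theta fh_\theta^{-1}=f_\theta$. Therefore $F_1f'$ lies in the closure $\mathcal O$ of the set of $H_f$-conjugates of $f$. If $f$ is flat at $0$, we simply put $F_1:=\id$ and $f':=f$.

Now treat the endpoint $1$ of $f'$ in the same way. The conjugacies that appear lie in $H_f$ and are trivial on the support of $F_1$. The set $\mathcal O$ is closed and invariant under $H_f$. So $F_1f''F_2\in\mathcal O$, where $F_2$ is the analog of $F_1$ at $1$. The map $f''$ is supported in a closed interval $J$ disjoint from the supports of $F_1$ and $F_2$. It is flat at the ends of $J$, and $V_\infty(f'')=0$. By Theorem \ref{t:EM}, it can be conjugated arbitrarily close to the identity by maps supported in the interior of $J$. Hence $F:=F_1F_2$ lies in $\mathcal O$. This proves 1 and 2.

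For 3, let $\tau:(0,c)\to\R$ be the primitive of $1/X_1$ that equals $\epsilon e^{1/(c-x)}$ near $c$. The map $B:=\tau^{-1}\circ(2\tau)$ conjugates $F_1$ to $F_1^2$ on $(0,c)$. Near $c$ it is the translation by $\log2$ in the coordinate $1/(c-x)$. It is thus a M\"obius map there, and extends smoothly beyond $c$.

Near $0$ we have $\epsilon\tau=-\frac1{px^p}+\gamma\log x+\mathrm{const}$. Writing $B(x)=xy$, the equation $\tau\circ B=2\tau$ becomes
$$y^{-p}-p\gamma x^p\log y=2-p\gamma x^p\log x+Cx^p$$
for some constant $C$. By the implicit function theorem, $y$ is an analytic function of $(x^p,\gamma x^p\log x)$ with value $2^{-1/p}$ at the origin. If $\gamma=0$, then $B$ is analytic at $0$. In general it is $C^p$, and $D^2B=O(|\log x|)$ is integrable. We do the same for $F_2$, and extend $B$ smoothly to the remaining interval, where $F$ is trivial. \hfill$\square$

\section{Recovering pieces of an infinite product}
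\label{s:select}

\begin{defn}
An {\em array} is a sequence of triples $(I_j,\mu_j,g_j)$ with the following properties. The $I_j$ are pairwise disjoint open subintervals of $(0,1)$, and $0<\mu_j\leq|I_j|$. Each $g_j$ is supported in $I_j$, at distance at least $\mu_j$ from $\partial I_j$. The sequence $(g_j)$ is $\mu$-negligible. We call $\mu_j$ the {\em margin}. For a set $\cJ$ of indices, we write $g_{\cJ}:=\prod_{j\in\cJ}g_j\in G_\flat$.
\end{defn}

\begin{prop}\label{p:select}
Given an array and pairwise disjoint sets of indices $\cJ_1,\cJ_2,\dots$, there is a finite set $S\subset G_\flat$ such that $|g_{\cJ_k}|_S=O(10^k)$.
\end{prop}

The sets $\cJ_k$ may be infinite, and the bound does not depend on where the intervals lie. The proof needs a form of local perfectness in which both entries of each commutator are small, with polynomial control. The local perfectness of compactly supported diffeomorphisms of the line is proved in \cite{EM25}, following \cite{Av08}. We derive the quantitative version from Herman's theorem and Mather's rolling-up argument \cite{Ma74}.

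\begin{lem}\label{l:comm}
There is $\Lambda\geq1$ with the following property. Let $(g_j)$ be a $\lambda$-negligible sequence of diffeomorphisms supported in $(0,1)$. Then, for large $j$, the map $g_j$ is a product of three commutators of diffeomorphisms supported in $(-\Lambda,\Lambda)$, and the six sequences so obtained are $\lambda$-negligible.
\end{lem}

\begin{proof}
We omit the index $j$. Let $\bar g$ be the circle diffeomorphism induced by $g$, and write $\bar g=R_\omega[h,R_\alpha]$. By \eqref{e:lip}, $\omega$ and $h$ are negligible. Using a fixed cutoff, write $h=h_1h_2$ with $h_1,h_2$ negligible and supported in fixed proper arcs. With $h_i':=R_\alpha h_i^{-1}R_{-\alpha}$, we get
\begin{equation}\label{e:roll}
h_1h_2h_2'h_1'\bar g^{-1}=R_{-\omega}.
\end{equation}
Let $e_0:=g^{-1}$, and let $e_1,e_2,e_3,e_4$ be diffeomorphisms of $\R$ that induce $h_1',h_2',h_2,h_1$, respectively. We choose them so that $e_0,\dots,e_4$ are supported in five fixed disjoint open intervals of length $1$, placed from left to right in this order. Then $e_1=T_\beta e_4^{-1}T_{-\beta}$ and $e_2=T_{\beta'}e_3^{-1}T_{-\beta'}$ for fixed $\beta,\beta'$.

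Fix a smooth vector field that is positive on a bounded open interval, vanishes elsewhere, and equals $\partial/\partial x$ on an interval containing the $3$-neighborhoods of our five intervals. Let $(\varphi^t)$ be its flow, and let $(-\Lambda,\Lambda)$ contain its support. Then
$$e:=e_0e_1e_2e_3e_4=g^{-1}[e_4,\varphi^\beta][e_3,\varphi^{\beta'}].$$
Where the field is positive, the sequence $(\varphi^1e)^n\varphi^{-n}$ is locally stationary. Its limit $w$ satisfies $\varphi^1ew=w\varphi^1$, and is trivial to the left of the five intervals. An orbit of $\varphi^1e$ visits each of these intervals at most once. So, by \eqref{e:roll}, $w$ equals $\varphi^{-\omega}$ on a fundamental domain to their right, and hence everywhere further right. In between, $w$ is a product of a bounded number of translates of $e$. Thus $w$ extends by the identity to a negligible smooth diffeomorphism, and $e=[\varphi^{-1},w]$. We conclude that
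$$g=[e_4,\varphi^\beta]\,[e_3,\varphi^{\beta'}]\,[w,\varphi^{-1}].$$

It remains to rewrite $[v,\varphi^s]$, with $v$ negligible and $s$ fixed, as a commutator of two negligible maps. By Lemma \ref{l:scale}, there are integers $M=M_j$ such that $1/M$ and all the $Md_r(v)$ are $\lambda$-negligible. Let
$$\theta:=\varphi^{s/M},\qquad v_i:=\theta^iv\theta^{-i},\qquad v':=v_0v_1\cdots v_{M-1}.$$
We have $d_r(v_i)=O(d_r(v))$ uniformly for $0\leq i\leq M$. So $v'$ is negligible by \eqref{e:prod}, and so is $v\theta$. Finally, the equality $v\theta v'\theta^{-1}=v'v_M$ gives
$$[v,\varphi^s]=v\,v_M^{-1}=[v\theta,(v')^{-1}].\qedhere$$
\end{proof}

\subsection{Aligning supports: a proof of Proposition \ref{p:select}}

We discard the indices that belong to no $\cJ_k$. We may also discard any finite set of indices, by adding the corresponding $g_j$ to $S$. Let $\lambda$ be given by Lemma \ref{l:scale}.

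Fix a partition of unity $\chi_1,\dots,\chi_q$ on $\R/\Z$, with each support inside an open arc of length $1/(10\Lambda)$. Cut off $g_j$ by the partial sums $(\chi_1+\dots+\chi_s)(x/\lambda_j)$. This writes $g_j$ as a product of $q$ maps, each supported in a $\lambda_j$-periodic union of intervals of length $\lambda_j/(10\Lambda)$. Rescale each of these intervals to $(0,1)$, and apply Lemma \ref{l:comm} to all the pieces, listed in a single sequence. Rescaling back, we obtain for large $j$
$$g_j=\prod_{s=1}^{3q}[u_{j,s},v_{j,s}].$$
Here $(u_{j,s})_j$ and $(v_{j,s})_j$ are $\lambda$-negligible. Both maps are supported within distance $\lambda_j$ of the support of $g_j$, in a set of the form
$$Y_{j,s}=y_{j,s}+\lambda_j\Z+(-\lambda_j/10,\lambda_j/10).$$

Let $X_j$ be a cutoff at scale $\mu_j$ that is supported in $I_j$, positive on an open interval and zero elsewhere, and equal to $1$ at distance at least $\mu_j/2$ from $\partial I_j$. We view it as a vector field, with flow $(\varphi_j^t)$. Since $\lambda$ is $\mu$-negligible, $\varphi_j^t\to\id$ uniformly for $|t|\leq\lambda_j$. So the following maps belong to $G_\flat$:
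$$U_s:=\prod_ju_{j,s},\qquad V_s:=\prod_j\varphi_j^{-\lambda_j/2}v_{j,s}\,\varphi_j^{\lambda_j/2},\qquad \Theta:=\prod_k\prod_{j\in\cJ_k}\varphi_j^{10^{-k}\lambda_j/2}.$$
Let $l\geq1$ and $j\in\cJ_k$. On $I_j$ we have
$$\Theta^{10^l}V_s\Theta^{-10^l}=\varphi_j^{t}\,v_{j,s}\,\varphi_j^{-t},\qquad\text{where } t=\frac{\lambda_j}2(10^{l-k}-1).$$
If $l=k$, this is $v_{j,s}$. If $l\neq k$, then $t$ is within $\lambda_j/20$ of $\lambda_j/2+\lambda_j\Z$, so $Y_{j,s}+t$ is disjoint from $Y_{j,s}$. Work in the time coordinate of $X_j$ that agrees with $x$ where $X_j=1$. In this coordinate, $\varphi_j^tv_{j,s}\varphi_j^{-t}$ is supported in $Y_{j,s}+t$, so it commutes with $u_{j,s}$. Therefore
$$g_{\cJ_l}=\prod_{s=1}^{3q}\big[U_s,\Theta^{10^l}V_s\Theta^{-10^l}\big],$$
which is a word of length $O(10^l)$. \hfill$\square$

\subsection{Three applications}

From now on, $\sigma$ is a fixed element of $G_\flat$ with $\sigma(x)<x$ on $(0,1)$.

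\begin{proof}[Proof of Lemma \ref{l:countable}]
The time-1 maps of vector fields with compact support in $(0,1)$ generate a nontrivial normal subgroup of $G_c$, hence all of $G_c$. So it is enough to treat a sequence $(\exp X_j)$ of such maps. Choose integers $N_j$ such that the sets $\sigma^{N_j}(\operatorname{supp}X_j)$ lie in pairwise disjoint open intervals, with margins $\mu_j$. For sufficiently large integers $M_j$, the maps $g_j:=\sigma^{N_j}\exp(X_j/M_j)\sigma^{-N_j}$ satisfy $d_j(g_j)\leq\mu_j^j$. They form an array, and we apply Proposition \ref{p:select} with $\cJ_k=\{k\}$.
\end{proof}

The second application concerns maps that all have the same support, provided this support is thin.

\begin{defn}\label{d:sparse}
A {\em sparse system} consists of pairwise disjoint open intervals $J_j\subset(0,1)$, numbers $0<\mu_j\leq|J_j|$, a $\mu$-negligible sequence $\beta_j>0$, and sets $K_j\subset J_j$. We require that $K_j$ be a union of at most $\beta_j^{-1/4}$ closed intervals of length $\beta_j$, at distance at least $\mu_j$ from $\partial J_j$.

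An element $E\in G_\flat$ is {\em carried} by the system if it is trivial outside $\bigcup_jK_j$. Its {\em $i$-th tail} is the map equal to $E$ on $\bigcup_{j\geq i}K_j$ and trivial elsewhere.
\end{defn}

The tails of $E$ coincide with $E$ near the endpoints. By \eqref{e:short}, they belong to $G_\flat$ and tend to the identity.

\begin{lem}\label{l:sparse}
For each sparse system there is a sequence $(i_k)$ with the following property. If $E_k\in G_\flat$ is trivial outside $\bigcup_{j\geq i_k}K_j$ and $d_k(E_k)\leq1$ for all $k$, then $|E_k|_S=O(10^k)$ for some finite $S\subset G_\flat$.
\end{lem}

\begin{proof}
Let $j$ be large, let $P_j:=\lfloor\beta_j^{-1/8}\rfloor$, and let $K_j^+$ be the open $\beta_j$-neighborhood of $K_j$. The difference set $K_j^+-K_j^+$ has measure at most $6\beta_j^{1/2}$. So the numbers $s>0$ such that $ps\in K_j^+-K_j^+$ for some $1\leq p\leq P_j$ form a set of measure at most $6\beta_j^{3/8}<\beta_j^{1/4}$. Hence there is $s_j\in(0,\beta_j^{1/4})$ for which the sets $K_j^++ps_j$, with $0\leq p\leq P_j$, are pairwise disjoint. They all lie within $2\beta_j^{1/8}<\mu_j/2$ of $K_j$.

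The sequence $(s_j)$ is $\mu$-negligible. So there is $\xi\in G_\flat$ that, for all large $j$, equals $T_{s_j}$ on the points of $J_j$ at distance at least $\mu_j/2$ from $\partial J_j$. Choose $i_k$ so that all of the above holds, and $P_j\geq k$, for every $j\geq i_k$.

Consider the restrictions of $\xi^kE_k\xi^{-k}$ to the connected components of $K_j^++ks_j$, for $k\geq1$ and $j\geq i_k$. These intervals are pairwise disjoint and have length at most $3\beta_j^{3/4}$. The restrictions are translates of restrictions of $E_k$, and $\sup_kd_r(E_k)<\infty$ for every $r$. By \eqref{e:short}, they form an array with margins $\beta_j$. Proposition \ref{p:select} gives $|\xi^kE_k\xi^{-k}|_S=O(10^k)$, and we add $\xi$ to $S$.
\end{proof}

In the third application, the supports are successive rings around the endpoints, of arbitrary widths.

\begin{lem}\label{l:rings}
There is $\eps_*>0$ with the following property. Let $\delta_0=1/100$ and $0<\delta_k\leq\delta_{k-1}/100$. If $r_k\in G_c$ is supported in $\{\delta_k\leq\Delta\leq\delta_{k-1}\}$ and $d_k(r_k)\leq\eps_*$ for all $k\geq1$, then $|r_k|_S=O(10^k)$ for some finite $S\subset G_\flat$.
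\end{lem}

\begin{proof}
We may treat the two endpoints separately, and also the two parities of $k$. Consider the endpoint $0$. Let $\chi:(0,\infty)\to[0,1]$ be smooth, with $\chi(16x)=\chi(x)$, $\chi=0$ on $[1,2]$ and $\chi=1$ on $[4,8]$. We have $|D^i\chi(x)|\leq C_ix^{-i}$, so Taylor's formula at $0$ gives $d_r(r_k^\chi)\leq C_rd_r(r_k)$. If $\eps_*$ is small, then $r_k^\chi$ and $(r_k^\chi)^{-1}r_k$ are diffeomorphisms, bounded in every $C^r$ norm uniformly in $k$.

The first one is trivial outside the intervals $[y,8y]$ with $y\in2\cdot16^{\Z}$. The second one is trivial outside those with $y\in8\cdot16^{\Z}$. In each of the two families, the larger intervals $(3y/4,11y)$ are pairwise disjoint, and each of them meets at most one ring of the given parity. By \eqref{e:short}, the restrictions to these intervals form two arrays with margins $y/4$. We conclude by Proposition \ref{p:select}.
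\end{proof}

\section{Heisenberg relations outside a sparse set}
\label{s:heis}

\begin{prop}\label{p:heis}
For every $f\in G_\flat$ there exist $a\in G_\flat$, an array $(I_j,\mu_j,b_j)$ with product $b:=\prod_jb_j$, and four sparse systems, with the following property. For every $n\geq1$, the map $f^{-n^2}[b^n,a^n]$ coincides near the endpoints with a product of four elements, one carried by each system.
\end{prop}

The algebraic model is the usual action of the Heisenberg group on the interval (see \cite{FF03}): $a$ commutes with $f$, and $b$ equals $f^i$ on the $i$-th fundamental domain of $a$. By the Plante--Thurston theorem \cite{PT76}, this cannot hold everywhere for smooth maps. We take for $a$ a large power of $f$, and we interpolate between $f^i$ and $f^{i+1}$ in very short gaps. This requires $f-\id$ to have roughly constant size, so we first locate the intervals where it does. Finite arrays and systems are allowed throughout.

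\subsection{Intervals where the displacement is almost constant}

Let $u:=f-\id$, and let $Z\subset\R$ be the closed set where $u$ and all its derivatives vanish. It contains the complement of $(0,1)$. We use a stopping-time decomposition of Whitney type.

To each small $\rho\in2^{\Z}$ we attach an integer $N=N(\rho)$. We require that $N(\rho)-N(2\rho)\in\{0,1\}$, and that $N(\rho)\to\infty$ as $\rho\to0$, so slowly that
\begin{equation}\label{e:slow}
C(N)\,(1+\|u\|_{2N})\leq1/\rho.
\end{equation}
Here $C(N)\geq N^3$ exceeds the finitely many constants below that depend only on $N$. We set
$$L:=\lfloor N^{1/10}\rfloor,\qquad \rho_i:=\rho^{L^i}\quad(1\leq i\leq5).$$
As $\rho\to0$, each term of the list $\rho,\rho_1,\dots,\rho_5,\rho^{N-2}$ is smaller than every fixed power of the preceding one. The inequalities below are understood to hold for $\rho$ small enough.

Consider the closed dyadic intervals shorter than a small fixed constant. Such an interval $Q$, of length $\rho$, is {\em regular} if there is $r\leq N$ such that $|D^ru|\geq\rho^N$ everywhere on the concentric interval $3Q$. A {\em cell} is a maximal regular interval.

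The cells have disjoint interiors and cover the complement of $Z$. If $Q$ is regular and $Q'$ is a dyadic interval with $3Q'\subset3Q$, then $Q'$ is regular. Hence the lengths of two adjacent cells differ by a factor at most $2$, for otherwise the parent of the smaller one would be regular. Each cell has a neighbor on each side, since its endpoints are not in $Z$. There are finitely many cells of each length, and they all lie in $(0,1)$.

Let $Q$ be a cell of small length $\rho$. Its parent $Q^+$ is not regular. Let $N^+:=N(2\rho)\geq N-1$. For every $r\leq N^+$, there is a point of $3Q^+$ where $|D^ru|<(2\rho)^{N^+}$, so
$$\sup_{3Q^+}|D^ru|\leq(2\rho)^{N^+}+6\rho\sup_{3Q^+}|D^{r+1}u|.$$
Iterating and using \eqref{e:slow}, we get
\begin{equation}\label{e:upper}
\sup_Q|u|\leq\rho^{N-2}.
\end{equation}

Divide $Q$ into closed intervals of length $\rho_2$. One of them, $I$, is {\em good} if
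\begin{equation}\label{e:good}
\min_I|u|\geq\rho_2^{2N}\qquad\text{and}\qquad\min_I|u|\geq\rho^2\max_I|u|,
\end{equation}
and it is {\em bad} otherwise.

\begin{claim}\label{c:bad}
There are at most $1/\rho$ bad intervals in $Q$.
\end{claim}

\begin{proof}
Let $r\leq N$ be such that $|D^ru|\geq\rho^N$ on $Q$. If $r=0$, all the intervals are good by \eqref{e:upper}. Assume $r\geq1$.

Take $r+1$ points of $Q$ at mutual distance at least $\rho_2$. The divided difference of $u$ at these points has absolute value at least $\rho^N/r!$, and at most $(2/\rho_2)^r/r!$ times the largest value of $|u|$ at them. So at one of these points $|u|\geq\rho^N(\rho_2/2)^r\geq\rho_2^{2N}$. Consequently, at most $2r$ intervals fail the first condition in \eqref{e:good}.

By Rolle's theorem, $u\,Du$ has fewer than $2r$ zeros in $Q$. They belong to at most $4r$ intervals, and they cut $Q$ into at most $2r$ pieces on which $|u|$ is monotone. Within one piece, $|u|$ can change by a factor $\rho^{-2}$ at most $NL^2$ times while staying in $[\rho_2^{2N},1]$. The number of bad intervals is thus at most $6N+2N^2L^2\leq N^3\leq1/\rho$.
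\end{proof}

A {\em block} is a good interval at distance at least $\rho_1$ from $\partial Q$. For a block $I$, let $\eta:=\max_I|u|$. The interpolation inequality on an interval of length $\rho_2$, together with \eqref{e:slow} and \eqref{e:good}, gives
\begin{equation}\label{e:interp}
\sup_I|D^ru|\leq C(N)\,\rho_2^{-r}\big(\eta+\rho_2^{2N}\|u\|_{2N}\big)\leq\eta\,\rho^{-1}\rho_2^{-r}\qquad(r\leq2N).
\end{equation}

\subsection{The two generators}

Fix a block $I$. We assume that $u>0$ on $I$, the other case being symmetric. Let $I^{(l)}$ be the set of points of $I$ at distance at least $l\rho_3$ from $\partial I$. In the estimates that follow, $r$ is fixed and $\rho$ is small.

Let $f_I:=f^\chi$, where $\chi$ is a cutoff at scale $\rho_3$ that is supported in $I^{(1)}$ and equals $1$ on $I^{(2)}$. By \eqref{e:interp}, $d_r(f_I)\leq\eta\rho_3^{-r-1}$. Define
$$M:=\lfloor\rho_4/\eta\rfloor,\qquad a_I:=f_I^M.$$
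By \eqref{e:upper}, $M\eta\in[\rho_4/2,\rho_4]$. By \eqref{e:prod},
\begin{equation}\label{e:a}
d_r(a_I)\leq2\rho_4\,\rho_3^{-r-1},
\end{equation}
which tends to $0$ with $\rho$.

Let $x_0$ be the left endpoint of $I^{(3)}$, let $x_i:=a_I^i(x_0)$, and let $x_\nu$ be the last of these points that lies in $I^{(3)}$. On $I^{(2)}$, the displacement of $f_I$ is between $\rho^2\eta$ and $\eta$. Hence
$$\rho^2\rho_4/2\leq x_{i+1}-x_i\leq\rho_4\quad(0\leq i\leq\nu),\qquad\text{and}\qquad\nu\leq1/\rho_4.$$
For $0\leq i<\nu$, let $\chi_i$ be a cutoff at scale $\rho_5$ that is supported in $(x_i,x_{i+1})$ and equals $1$ on $[x_i+\rho_5,x_{i+1}-\rho_5]$. Define
$$b_I:=\id+\sum_{i=0}^{\nu-1}\chi_i\cdot(f_I^i-\id).$$
By \eqref{e:prod}, $d_r(f_I^i)\leq2\eta\rho_4^{-1}\rho_3^{-r-1}$. Thus
\begin{equation}\label{e:b}
d_r(b_I)\leq\eta\,\rho_5^{-r-1}\leq\rho^{N-2}\rho_5^{-r-1},
\end{equation}
which is smaller than every fixed power of $\rho_3$.

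We perform this construction in all the blocks of all but finitely many cells. By \eqref{e:a}, the product $a:=\prod_Ia_I$ lies in $G_\flat$. By \eqref{e:b}, the $b_I$ form an array with margins $\rho_3$. Let $b$ be their product. A {\em plateau} is an interval $[x_i+4\rho_5,x_{i+1}-4\rho_5]$, with $0\leq i<\nu$, that is contained in $I^{(4)}$.

\begin{claim}\label{c:plateau}
For each $n$, the equality $[b^n,a^n]=f^{n^2}$ holds on the plateaus of all but finitely many cells.
\end{claim}

\begin{proof}
Let $\rho$ be small in terms of $n$. Let $x$ lie in the plateau of index $i$. Then $i\geq n$, because $n\rho_4$ is much smaller than $\rho_3$. By \eqref{e:a}, the derivative of $a^{-n}$ on $I$ is at least $1/2$. So $y:=a^{-n}(x)$ lies in $[x_{i-n}+2\rho_5,x_{i-n+1}-2\rho_5]$.

The maps $f_I^l$ with $|l|\leq n\nu+n^2$ move points by less than $\rho_5$. So the corresponding iterates of $y$ stay where $b=f_I^{i-n}$, and those of $x$ stay where $b=f_I^i$. In particular, $b^{-n}(y)=f_I^{-(i-n)n}(y)$. Since $a$ commutes with $f_I$, we get
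$$b^na^nb^{-n}a^{-n}(x)=b^nf_I^{-(i-n)n}(x)=f_I^{in-(i-n)n}(x)=f^{n^2}(x).\qedhere$$
\end{proof}

\subsection{What is left is sparse: a proof of Proposition \ref{p:heis}}

In each block, the first and the last plateau come within $5\rho_3$ of the ends of the block. By Claim \ref{c:bad}, every small cell contains blocks, and its first and last plateaus come within $\rho_1+\rho_2/\rho+5\rho_3\leq2\rho_1$ of its ends. Hence every point close to $0$ or $1$ lies in $Z$, in a plateau, or in a {\em gap} between two consecutive plateaus. There are four types of gaps.

\begin{enumerate}
\item Gaps inside a block. In each cell there are at most $\rho_4^{-2}$ of them, of length $\beta:=8\rho_5$.
\item Gaps between two adjacent blocks of the same cell. In each cell there are at most $1/\rho_2$ of them, of length at most $\beta:=10\rho_3$.
\item Gaps between two nonadjacent blocks of the same cell. They are covered by the concentric doubles of the bad intervals separating these blocks. In each cell this makes at most $1/\rho$ intervals, of length $\beta:=2\rho_2$.
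\item Gaps containing the common endpoint of two cells.
\end{enumerate}

For each of the first three types, the gaps in a small cell $Q$ are thus covered by at most $\beta^{-1/4}$ closed intervals of length $\beta$, at distance at least $\rho_1/2$ from $\partial Q$. Moreover, $\beta$ is smaller than every fixed power of $\rho_1$. This gives three sparse systems, whose intervals $J_j$ are the interiors of the cells.

For the fourth type, let $\rho$ be the length of the shorter of the two cells. The gap lies in the interval of length $\beta:=4(2\rho)^{L-1}$ centered at the common endpoint. We take for $J_j$ the concentric open interval of radius $\rho/3$, with $\mu_j:=\rho/4$. These intervals are pairwise disjoint, so we obtain a fourth sparse system. None of the four systems depends on $n$.

Now fix $n$. The map $E:=f^{-n^2}[b^n,a^n]$ fixes $Z$ pointwise. By Claim \ref{c:plateau}, it is trivial on the two plateaus adjacent to each gap, with finitely many exceptions. For each type, consider the map equal to $E$ on the nonexceptional gaps of that type and trivial elsewhere. It belongs to $G_\flat$ by \eqref{e:short}, and it is carried by the corresponding system. The product of these four maps equals $E$ near the endpoints. \hfill$\square$

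\section{Short words for large powers: a proof of Proposition \ref{p:powers}}
\label{s:powers}

Let $a$, $(b_j)_{j\geq1}$, $b$ and the four sparse systems be given by Proposition \ref{p:heis}. Write $b_{\geq j}:=\prod_{i\geq j}b_i$. This map coincides with $b$ near the endpoints and tends to the identity as $j\to\infty$.

We proceed by induction, starting from $\delta_0:=1/100$ and $j_0:=1$. The order of the choices is essential. At stage $k$, we know $\delta_{k-1}$, $j_{k-1}$, and open intervals $W_1,\dots,W_{k-1}$ with closures in $(0,1)$.

\medskip

\noindent{\bf Step 1.} Choosing the exponent.

\smallskip

Choose $N_k\geq0$ so that $\sigma^{N_k}(\{\Delta\geq\delta_{k-1}/2\})$ lies in an open interval $W_k$ that has closure in $(0,1)$ and is disjoint from the previous ones. Let $\zeta_k>0$ be the distance from this set to $\partial W_k$. Then choose a power of two $n_k\geq k(10^k+N_k)$, and set $m_k:=n_k^2$.

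\medskip

\noindent{\bf Step 2.} Choosing the admissible error.

\smallskip

Let $\chi$ be a smooth function with values in $[0,1]$ that equals $0$ on $\{\Delta\leq\delta_{k-1}/2\}$ and $1$ on $\{\Delta\geq\delta_{k-1}\}$. For $r\in G_c$ close to the identity, write $r=r'r''$ with $r':=r^\chi$. Choose a neighborhood $\cU_k$ of the identity such that, for all $r\in\cU_k\cap G_c$,
\begin{equation}\label{e:U}
d_k(\sigma^{N_k}r'\sigma^{-N_k})\leq\zeta_k^k\qquad\text{and}\qquad d_k(r'')\leq\eps_*.
\end{equation}

\noindent{\bf Step 3.} Matching the germs.

\smallskip

Near the endpoints, $f^{-m_k}[b^{n_k},a^{n_k}]$ is a product of four elements carried by our systems. Replace each of them by a tail that satisfies the hypotheses of Lemma \ref{l:sparse} for the index $k$, and let $E_k$ be the product of the four tails. Given $j_k>j_{k-1}$, set
$$\Phi_k:=[b_{\geq j_k}^{n_k},a^{n_k}]\,E_k^{-1}.$$
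This map coincides with $f^{m_k}$ near the endpoints. Since $n_k$ is already fixed, we can make $\Phi_k$ as close to the identity as we wish, by taking $j_k$ large and the tails far enough. We can therefore make these choices, and pick $g_k\in\cA_{m_k}$, so that
$$r_k:=\Phi_k^{-1}g_k\in\cU_k.$$
The map $r_k$ belongs to $G_c$. Choose $\delta_k\leq\delta_{k-1}/100$ such that $r_k$ is supported in $\{\Delta\geq\delta_k\}$. This completes stage $k$.

\medskip

\noindent{\bf Step 4.} Counting letters.

\smallskip

Once all the stages are completed, we apply the results of \S\ref{s:select} finitely many times. We let $S\subset G_\flat$ consist of $a$, $b$, $\sigma$ and the finite sets that they provide.
\begin{itemize}
\item Apply Proposition \ref{p:select} to the array $(b_j)$, with $\cJ_k:=\{j_{k-1},\dots,j_k-1\}$. Since $b_{\geq j_k}=b\,(b_{\cJ_1}\cdots b_{\cJ_k})^{-1}$, we get $|b_{\geq j_k}|_S=O(10^k)$.
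\item Apply Lemma \ref{l:sparse} to each of the four systems. We get $|E_k|_S=O(10^k)$.
\item By \eqref{e:U}, the triples $(W_k,\zeta_k,\sigma^{N_k}r_k'\sigma^{-N_k})$ form an array. Proposition \ref{p:select} gives $|r_k'|_S=O(10^k+N_k)$.
\item The map $r_k''$ is supported in $\{\delta_k\leq\Delta\leq\delta_{k-1}\}$. By \eqref{e:U} and Lemma \ref{l:rings}, $|r_k''|_S=O(10^k)$.
\end{itemize}
Since $g_k=\Phi_kr_k'r_k''$, we conclude that
$$|g_k|_S=O(n_k10^k+N_k)=O(m_k/k).$$
This proves Proposition \ref{p:powers}, and completes the proof of Theorems \ref{t:main}, \ref{t:germs} and \ref{t:bv}. \hfill$\square$

\section{A proof of Theorem \ref{t:cube}}
\label{s:cube}

Let $\phi$ be a smooth diffeomorphism of $\R$ that commutes with $T_{\log2}$ and is not a translation. Choose an increasing smooth diffeomorphism $\tau:(0,1)\to\R$ equal to $-e^{\phi(1/x)}$ near $0$ and to $e^{1/(1-x)}$ near $1$. The vector field $1/D\tau$ extends smoothly to $[0,1]$, and all its derivatives vanish at the endpoints. So its time-1 map $f=\tau^{-1}\circ T_1\circ\tau$ belongs to $G_\flat$.

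The map $\tau^{-1}\circ(2\tau)$ conjugates $f$ to $f^2$. Near the endpoints it is the translation by $\log2$ in the coordinates $1/x$ and $1/(1-x)$, so it belongs to $G$. Hence $f$ is smoothly conjugate to $f^k$ whenever $k$ is a power of $2$.

Conversely, let $h\in\Diff^1_+([0,1])$ satisfy $hfh^{-1}=f^k$. It sends the $C^1$ centralizer of $f$ on $[0,1)$ to that of $f^k$, and both are the flow of our vector field. It follows that $\tau\circ h=k\tau+C$ for some constant $C$. In the coordinate $w=1/x$, for large $w$, the map $h$ becomes
$$\tilde h(w)=\phi^{-1}\big(\log(ke^{\phi(w)}-C)\big).$$
Let $\psi:=\phi^{-1}\circ T_{\log k}\circ\phi$. Since $D\phi$ is periodic, both $\tilde h-\psi$ and $D\tilde h-D\psi$ tend to $0$ at infinity. In particular $\tilde h(w)/w\to1$, so $Dh(0)=1$. From $Dh(1/w)=D\tilde h(w)\,w^2/\tilde h(w)^2$ and the continuity of $Dh$, we get $D\tilde h\to1$.

As $D\psi$ is periodic, it must be constant equal to $1$. This means that $D\phi^{-1}$ has period $\log k$. It also has period $\log2$, and it is not constant. Therefore $\log k/\log2$ is rational, and $k$ is a power of $2$. \hfill$\square$

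\section{Some final remarks}
\label{s:final}

In the proof of Theorem \ref{t:main}, the residue was used only to obtain $|F^{m_k}|_{S'}=o(m_k)$. The argument therefore shows that a smooth $f$ with $V_\infty(f)=0$ is distorted in $G$ as soon as the two commuting maps $F_1$ and $F_2$ of \S\ref{s:proofs} are. These maps have vanishing asymptotic variation themselves. So the Question of the introduction has a positive answer in full if and only if it has one for the time-1 maps of the vector fields $X_1$ with $\gamma\neq0$. Up to conjugacy and inversion, these depend only on the pair $(p,\gamma)$.

The situation is the same for smooth germs. Hyperbolic germs are undistorted. Germs with zero residue are distorted, being conjugate to their squares. Flat germs are distorted by Theorem \ref{t:germs}. Only the normal forms \eqref{e:takens} with $\gamma\neq0$ remain. If such a germ is distorted, then so is its Taylor series, which leads to the following problem from \cite[\S6]{EN23}.

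\medskip

\noindent{\bf Question.} Can a parabolic formal diffeomorphism with nonzero residue, such as $x+x^2$, be distorted in the group of formal diffeomorphisms?

\medskip

Our constructions do not bear on it, since they only modify generators by flat maps. A negative answer for all $p$ and all $\gamma\neq0$ would show that the elements found in Theorem \ref{t:main} are all the distortion elements of $\Diff^\infty_+([0,1])$.

\end{document}
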